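# Quantum dynamics of SU(N) fermions in one-dimensional lattices at large but finite repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quenches in the SU($N$) Fermi-Hubbard chain at large but finite repulsion $U$. Existing exact approaches set $U=\infty$, which freezes the order of the spins. We solve the limit in which the system size, the time $t$, and $U$ diverge together, so that superexchange acts at leading order. We prove that the charge streams freely for $t\ll U^2$. For $t\sim U$, the spins evolve locally under a uniform Heisenberg chain for a time that we give in closed form. The key identity is that the superexchange operator of two consecutive particles equals the contact force between them. No integrability is needed. We obtain the one-body correlations of melting Néel domain walls at every value of $t/U$, and show that the frozen-spin solution holds for $t\ll U$ and fails at $t\sim U$. We also treat the release from a trap and equilibration in a box.

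## I. Introduction

The Fermi-Hubbard chain and its SU($N$) versions are standard models for ultracold atoms far from equilibrium. At infinite repulsion, the charges move as spinless fermions and the sequence of spins is frozen. Zhang, Vidmar, and Rigol [1,2] used this to compute one-body correlations for *generalized Néel order*, the flavor sequence $1,2,\dots,N,1,2,\dots$. Later work covered other spin configurations [3], thermal spins and unequal times [4,5], and counting statistics [6]. All of these results are at $U=\infty$.

At finite $U$, spins exchange at a rate of order $1/U$. In equilibrium this produces a Heisenberg chain on the particle labels [7,8]. Time-dependent spin chains have been derived perturbatively for mesoscopic continuum gases [9] and studied numerically on lattices [10]. Generalized hydrodynamics is available for $N=2$ [11], but it presupposes local relaxation, which the spins have not reached at $t\sim U$. We know of no controlled solution on this time scale for a macroscopic lattice gas whose charge is far from equilibrium.

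We give such a solution for every $N$. The equilibrium results [7,8] imply that the mean exchange constant is proportional to the pressure. We show that on the lattice this relation is an operator identity. The exchange accumulated by two consecutive particles therefore equals the impulse passed between them. The impulse is macroscopic and can be computed. The same identity yields approximate conservation laws, through the bilocal construction known from long-range deformations and weak integrability breaking [12,13].

We apply the solution to the three quenches of Ref. [1]. For a melting domain wall, we find the full dependence of the correlations on $t/U$. For the release from a trap, we show that the rapidity distribution emerges even after the spin pattern has changed. In a box, we prove relaxation of the charge to the generalized Gibbs ensemble (GGE) and find the exchange constant of the remaining spin dynamics.

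Section II states and proves the solution. Sections III–V contain the applications, and Sec. VI is a summary. Three technical steps are proved in the appendices.

## II. Setup and quantum dynamics

### A. Model and scaling limit

On an open chain of $L$ sites,

$$
H=-\sum_{l=1}^{L-1}\sum_{\sigma=1}^N\big(f^\dagger_{l\sigma}f_{l+1,\sigma}+{\rm H.c.}\big)+UD,\qquad D=\tfrac12\sum_l n_l(n_l-1). \tag{1}
$$

The initial state $\Psi_0$ has $N_p$ particles and $D=0$. In this subspace we label the particles from left to right and identify

$$
f^\dagger_{x_1\sigma_1}\cdots f^\dagger_{x_{N_p}\sigma_{N_p}}|\emptyset\rangle=c^\dagger_{x_1}\cdots c^\dagger_{x_{N_p}}|\emptyset\rangle\otimes|\sigma_1,\dots,\sigma_{N_p}\rangle ,\qquad x_1<\dots<x_{N_p},
$$

where the $c_l$ are spinless fermions. Charge and spin operators are set to zero outside the subspace. We write $N_{<l}$ for the number of particles to the left of site $l$.

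We take $L\to\infty$ with $t=\tau L$ and $\tau$ fixed, and let $U$ depend on $L$.

**Charge profile.** Let $Q_r[\varphi]=\sum_l\varphi(l/L)\,c^\dagger_{l+r}c_l$. A sequence of states has *profile* $\rho(y,k)\in[0,1]$ if

$$
\Big\|\Big(\frac{Q_r[\varphi]}{L}-\int_0^1\varphi\,\gamma_r\,dy\Big)\Psi\Big\|\to0,\qquad \gamma_r=\int_{-\pi}^{\pi}\frac{dk}{2\pi}e^{-irk}\rho , \tag{2}
$$

for every integer $r$ and every piecewise continuous $\varphi$.

A domain wall has $\rho=\mathbf 1[y<\nu]$. The spinless ground state in a continuous trap $V_{\rm tr}(l/L)$ has $\rho=\mathbf 1[V_{\rm tr}(y)-2\cos k<\epsilon_F]$. Indeed, normalized traces of a banded matrix times a polynomial in the one-body Hamiltonian converge to phase-space integrals. This extends to the Fermi step because the energy level sets have measure zero. The variance of $Q_r$ in a Slater determinant is $O(L)$, so Eq. (2) follows.

Extend the initial profile $\rho_0$ to all $y$ with period 2 and $\rho_0(-y,-k)=\rho_0(y,k)$. Free streaming with reflecting walls is then

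$$
\rho(y,k,\tau)=\rho_0(y-v(k)\tau,k),\qquad v(k)=2\sin k. \tag{3}
$$

From $\rho$ we define

$$
n=\gamma_0,\qquad J=\int\frac{dk}{2\pi}v\rho,\qquad \mu(y,\tau)=\int_0^y n\,dy',\qquad \mathcal E=\int_0^1dy\int\frac{dk}{2\pi}v^2\rho .
$$

Both $\mathcal E$ and $\nu=\mu(1,\tau)=\lim N_p/L$ are constant in $\tau$. We assume $\nu>0$.

**Spin time.** For $0\le a\le\nu$, let $y_a$ solve $\mu(y_a,\tau)=a$, and put

$$
\Theta(a,\tau)=\tau\mathcal E+\Phi(a,\tau)-\Phi(a,0),\qquad \Phi(a,\tau)=\int_{y_a}^1J\,dy-\int_0^1yJ\,dy. \tag{4}
$$

Since $|J|\le2n$, $\Theta$ is independent of the choice of $y_a$ and is Lipschitz in $a$. We continue it as a constant for $a>\nu$.

Let $P_j$ exchange spins $j$ and $j+1$, and define

$$
H_S=\sum_jP_j,\qquad \alpha_\theta(Z)=e^{i\theta H_S}Ze^{-i\theta H_S}.
$$

**Correlations.** Our target is $C^\sigma_l(x;t)=\langle f^\dagger_{l+x,\sigma}f_{l\sigma}\rangle_t$, together with the total correlation $C_l=\sum_\sigma C_l^\sigma$. Let $x\ge1$. Let $O_{l,m}$ be $c^\dagger_{l+x}c_l$ times the projector onto $m$ particles strictly between $l$ and $l+x$. Let $E_j^\sigma$ project spin $j$ onto flavor $\sigma$. Acting on basis states with $D=0$ gives the standard decomposition [4,7]

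$$
f^\dagger_{l+x,\sigma}f_{l\sigma}=\sum_{j}\sum_{m=0}^{x-1}O_{l,m}\,\delta_{N_{<l},\,j-1}\otimes Z^\sigma_{j,m},\qquad Z^\sigma_{j,m}=P_{j+m-1}\cdots P_j\,E^\sigma_j , \tag{5}
$$

within that subspace.

Let $G_m(x;y,\tau)$ be the expectation of $O_{0,m}$ in the uniform Gaussian state with occupations $\rho(y,\cdot,\tau)$. Wick's theorem gives an $x\times x$ determinant of Lenard type [14]:

$$
\sum_mz^mG_m=\det\begin{pmatrix}\gamma_x&\gamma_{x-u'}\\ (z-1)\gamma_u&\ \delta_{uu'}+(z-1)\gamma_{u-u'}\end{pmatrix}_{u,u'=1,\dots,x-1}.
$$

For a spin configuration $\chi$ of period $p$ on the infinite chain, define

$$
w^\sigma_m(\theta)=\frac1p\sum_{j=1}^p\langle\chi|\alpha_\theta(Z^\sigma_{j,m})|\chi\rangle,\qquad w_m=\sum_\sigma w_m^\sigma .
$$

**Theorem.** *Let $\Psi_0$ have profile $\rho_0$ and evolve under Eq. (1) for a time $t=\tau L$.*

*(a) If $L/U^2\to0$, the evolved state has the profile (3), whatever the spin state.*

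*(b) Suppose $L/U\to g\in[0,\infty)$. Let $Z$ act on the spins within a fixed distance of label $j$, with $\|Z\|\le1$. Then, uniformly in $j$ and $Z$,*

$$
\langle Z\rangle_t-\langle\alpha_{\theta_j}(Z)\rangle_0\to0,\qquad \theta_j=g\,\Theta(j/L,\tau). \tag{6}
$$

*(c) Suppose also that $\rho_0$ takes only the values 0 and 1, and that the spins start in a periodic configuration $\chi$. Put $\theta(y,\tau)=g\,\Theta(\mu(y,\tau),\tau)$. For each fixed $x\ge1$,*

$$
C^\sigma_{\lceil yL\rceil}(x;t)\;\longrightarrow\;\sum_{m=0}^{x-1}w^\sigma_m\big(\theta(y,\tau)\big)\,G_m(x;y,\tau) \tag{7}
$$

*after integration against any continuous function of $y$. For generalized Néel order, the total correlation converges in $L^1(dy)$.*

The case $g=0$ includes $U=\infty$. The rest of this section proves the theorem.

### B. Spin-charge decomposition at finite U

For operators, $O(\cdot)$ refers to the norm, with constants independent of $L$, $U$, and $j$.

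A *local term* is a bounded, number-conserving operator on an interval of bounded length. It may be multiplied by a bounded function of the number of particles to the left of that interval. An *extensive* operator is a sum of boundedly many local terms per site. Local terms on disjoint intervals commute, so the commutator of two extensive operators is $O(L)$.

Let $T_i$ move particle $i$ one site to the right, giving zero if it is blocked. The $U=\infty$ Hamiltonian and the velocity of particle $i$ are

$$
H_0=-\sum_i(T_i+T_i^\dagger),\qquad v_i=i[H_0,x_i]=i(T_i-T_i^\dagger).
$$

Let $\Pi_i$ project onto $x_{i+1}=x_i+1$, with $x_0=0$ and $x_{N_p+1}=L+1$. Let $M_i=T_iT_{i+1}\Pi_i$ move an adjacent pair, with $M_0=M_{N_p}=0$. Define

$$
K_i=2\Pi_i+M_i+M_i^\dagger,\qquad \|K_i\|\le4 .
$$

Appendix A shows that there is an extensive $W$ such that

$$
H_{\rm eff}=H_0+\frac VU+\frac W{U^2},\qquad V=\sum_{j=1}^{N_p-1}K_j\,(P_j-1), \tag{8}
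$$

satisfies

$$
\|(e^{-iHt}-e^{-iH_{\rm eff}t})\Psi_0\|=O\big(\sqrt L/U+L/U^2+Lt/U^4\big). \tag{9}
$$

This error vanishes when $L/U^2\to0$. From now on we use $H_{\rm eff}$, and write $A(s)$ for the Heisenberg evolution it generates.

**Superexchange equals force.** We have $T_i^\dagger T_i=1-\Pi_i$ and $T_iT_i^\dagger=1-\Pi_{i-1}$. Up to adjoints, the only nonzero commutators among the $T$'s are therefore

$$
[T_i,T_i^\dagger]=\Pi_i-\Pi_{i-1},\qquad [T_i,T_{i+1}]=M_i .
$$

Inserting them in $i[H_0,v_i]=\sum_{i'}[T_{i'}+T_{i'}^\dagger,\,T_i-T_i^\dagger]$ gives Newton's law:

$$
i[H_0,v_i]=K_{i-1}-K_i,\qquad i[H_0,R_j]=K_j-K_{N_p},\qquad R_j=\sum_{i>j}v_i . \tag{10}
$$

Thus the operator $K_j$ in Eq. (8) is the force that particle $j$ exerts on particle $j+1$.

A virial identity eliminates the wall force $K_{N_p}$. Let $\hat J_b=i(c^\dagger_{b+1}c_b-{\rm H.c.})$ and $e_b=2n_b-(c^\dagger_{b+1}c_{b-1}+{\rm H.c.})$, dropping terms outside the chain. Then $i[H_0,\hat J_b]=e_b-e_{b+1}$ and $e_L=K_{N_p}$. Summing by parts, we obtain the exact relation

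$$
K_j=i\Big[H_0,\;R_j-\sum_b\frac bL\hat J_b\Big]+\frac1L\sum_be_b . \tag{11}
$$

A direct estimate allows $V/U$ to change an extensive observable by $Lt/U$, which is of leading order at $t\sim U$. Equation (10) improves this, as proved in Appendix B.

**Lemma 1.** *Let $A_s$ be one of the $R_j$, or a one-body operator $\sum_{|r|\le r_0}\sum_l\varphi_{r,l}(s)c^\dagger_{l+r}c_l$. In the second case, assume the coefficients are bounded, have bounded total variation in $l$, and obey $\partial_s\varphi_{r,l}=O(1/L)$. For $t=O(L)$,*

$$
A_t(t)-A_0=\int_0^t\big(\partial_sA_s+i[H_0,A_s]\big)(s)\,ds+O\big(L/U+L^2/U^2\big). \tag{12}
$$

The error is $o(L)$ when $L/U^2\to0$.

### C. Charge dynamics

**Proof of (a).** Since $\|Q_r[\varphi]\|\le\sum_l|\varphi(l/L)|$, it suffices to take $\varphi$ smooth and supported inside $(0,1)$. Extend $F(y,k)=\varphi(y)e^{-irk}$ in the same way as $\rho_0$, and write

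$$
F\big(y+v(k)(\tau-\tau'),k\big)=\sum_q\varphi_q(y,\tau')\,e^{-iqk}.
$$

The coefficients obey $\partial_{\tau'}\varphi_q+i\partial_y(\varphi_{q-1}-\varphi_{q+1})=0$. Truncate them at $|q|\le r_0$. By smoothness, the summed supremum norms of the resulting errors in these equations are bounded by some $\epsilon(r_0)$ that vanishes as $r_0\to\infty$.

On $\mathbb Z$, define the matrix

$$
\mathsf A_{uu'}=\varphi_{u-u'}\Big(\frac{u+u'}{2L+2},\frac sL\Big).
$$

It preserves odd sequences of period $2L+2$, which form the one-particle space of the open chain. With $\mathsf h$ the hopping matrix, Taylor expansion gives

$$
\|\partial_s\mathsf A+i[\mathsf h,\mathsf A]\|\le\epsilon/L+O(L^{-2}).
$$

Let $A_s$ be the second quantization of $\mathsf A$ on the open chain. Reflections affect only boundedly many corner entries, so Lemma 1 applies. It gives $\|A_t(t)-A_0\|\le\tau\epsilon L+o(L)$.

Now $A_t=Q_r[\varphi]+O(1)$, while Eq. (2) determines the action of $A_0/L$ on $\Psi_0$. Taking $L\to\infty$ and then $r_0\to\infty$, the limiting value is

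$$
\iint F(y+v\tau,k)\,\rho_0(y,k)=\iint F(y,k)\,\rho(y,k,\tau),
$$

with measure $dy\,dk/2\pi$. This proves (a). ∎

**Lemma 2.** *Suppose $L/U^2\to0$ and $\rho_0\in\{0,1\}$. The expectation of any number-conserving polynomial in the $c$'s, translated to site $\lceil yL\rceil$, converges in $L^1(dy)$ to its value in the Fermi sea $\rho(y,\cdot,\tau)$.*

*Proof.* Put $\gamma^L_r(y)=\langle c^\dagger_{l+r}c_l\rangle_t$ with $l=\lceil yL\rceil$. By (a), $\gamma_r^L\to\gamma_r$ weakly. The correlation matrix satisfies $\Gamma^2\le\Gamma$, so

$$
\sum_r\|\gamma_r^L\|_2^2\le\frac{N_p}L\to\iint\rho=\iint\rho^2=\sum_r\|\gamma_r\|_2^2 .
$$

The convergence is therefore strong. Every subsequence has a further one along which, for almost every $y$, all two-point functions near site $\lceil yL\rceil$ converge.

At such $y$, any limit of the local states has a projector as its correlation matrix. It is annihilated by the annihilation operators of the empty modes and by the creation operators of the filled modes. These conditions determine the Fermi sea uniquely. Dominated convergence completes the proof. ∎

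### D. Spin dynamics

By compactness, it suffices to prove (b) along sequences with $j/L\to a$.

**The accumulated exchange does not fluctuate.** On the sector $N_{<l}=m$, the operator $\sum_{b\ge l}\hat J_b$ equals $R_m$ apart from one hop across the bond $(l-1,l)$. The difference $R_j-R_m$ has norm at most $2|j-m|$ and changes $N_{<l}$ by at most one. Hence

$$
\Big\|\Big(R_j-\sum_{b\ge l}\hat J_b\Big)\Psi\Big\|\le4\|(N_{<l}-j)\Psi\|+1 .
$$

Choose $l/L\to y_a$. Part (a) shows that $R_j/L$ acts on the evolved state as the number $\int_{y_a}^1J\,dy$, with vanishing error in norm. Likewise, $L^{-1}\sum_be_b$ acts as $\mathcal E$. Integrating Eq. (11) with Lemma 1 gives

$$
\Big\|\Big(\frac1L\int_0^{\tau L}K_j(s)\,ds-\Theta(a,\tau)\Big)\Psi_0\Big\|\to0 . \tag{13}
$$

**Two locality bounds.** Let $\alpha^{(d)}_\theta(Z)$ be the evolution restricted to the support of $Z$ enlarged by $d$ labels on each side. The two bonds added in passing from $d$ to $d+1$ commute with $\alpha^{(d-1)}_\theta(Z)$. Duhamel's formula thus bounds each successive difference by four times the integral of the previous one. This gives a bound of Lieb-Robinson type [15]:

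$$
\|\alpha_\theta^{(d)}(Z)-\alpha_\theta^{(d-1)}(Z)\|\le\|Z\|\,\frac{(4|\theta|)^d}{d!}. \tag{14}
$$

Next, let $A=\sum_bA_b$ be extensive and let $Z$ act on $q$ labels. Then

$$
\|[A,Z]\|=O(q)\,\|Z\|. \tag{15}
$$

To see this, let $\pi_b$ project onto configurations in which the interval of $A_b$ contains one of those labels. Then $[A_b,Z]=\pi_b[A_b,Z]\pi_b$ and $\sum_b\pi_b=O(q)$. The Cauchy-Schwarz inequality gives Eq. (15).

**Proof of (b).** Define

$$
I_i(s)=\frac1U\int_0^sK_i(s')\,ds',\qquad \vartheta(s)=\langle\Psi_0|I_j(s)|\Psi_0\rangle,\qquad Z_s=\alpha_{\vartheta(t)-\vartheta(s)}(Z).
$$

We have $|\dot\vartheta|\le4/U$. By Eq. (13), $\vartheta(t)\to g\Theta(a,\tau)$. Also, $\delta_i(s)=\|(I_i(s)-\vartheta(s))\Psi_0\|$ is bounded and tends to zero for fixed $i-j$ and $s/L$.

Put $X_i=i[P_i,Z_s]$. Since $H_0$ commutes with spin operators, differentiating $\langle Z_s\rangle_s$ gives

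$$
\langle Z\rangle_t-\langle\alpha_{\vartheta(t)}(Z)\rangle_0=\sum_i\int_0^t\Big\langle\Big(\frac{K_i}U-\dot\vartheta\Big)X_i\Big\rangle_s ds+O(t/U^2). \tag{16}
$$

The last term comes from $W$, by Eqs. (14) and (15). By Eq. (14), the terms with $|i-j|>d$ have a sum that vanishes as $d\to\infty$, uniformly in $L$.

For each remaining $i$, Eqs. (14) and (15) show that the total time derivative of $X_i$ in the Heisenberg picture is $O(1/U)$. Integrate by parts and let the Hermitian operator $I_i-\vartheta$ act on $\langle\Psi_0|$. The term is then bounded by a constant times

$$
\delta_i(t)+\frac1U\int_0^t\delta_i(s)\,ds .
$$

This tends to zero because $t/U$ is bounded. ∎

### E. One-body correlations

When the spins start in a configuration $\chi$, part (b) implies a factorization. For every charge operator $O$ with $\|O\|\le1$,

$$
\langle O\otimes Z\rangle_t-\langle O\rangle_t\,\langle\chi|\alpha_{\theta_j}(Z)|\chi\rangle\to0, \tag{17}
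$$

uniformly in $O$ and $j$.

To prove it, let $E$ project onto $\chi$ on a fixed block around $j$. By Eq. (14), part (b) extends to $\alpha_{-\theta_j}(E)$. It shows that $\tilde\Psi=e^{i\theta_jH_S}\Psi(t)$ satisfies $\|(1-E)\tilde\Psi\|\to0$. Moreover, $\langle OZ\rangle_t=\langle\tilde\Psi|O\alpha_{\theta_j}(Z)|\tilde\Psi\rangle$. Approximate $\alpha_{\theta_j}(Z)$ by an operator $Z'$ on the block, and use $EZ'E=\langle\chi|Z'|\chi\rangle E$. Letting the block grow gives Eq. (17).

**Proof of (c).** For any numbers $|\epsilon_l|\le1$, the operator $\sum_l\epsilon_lO_{l,m}\delta_{N_{<l},j-1}$ moves particle $j$ by $x$ sites. It sends distinct configurations to distinct configurations or to zero, so its norm is at most one. Apply Eq. (17) to Eq. (5), sum over $j$, and optimize over the $\epsilon_l$:

$$
\sum_l\Big|C_l^\sigma(x;t)-\sum_{j,m}\langle O_{l,m}\delta_{N_{<l},j-1}\rangle_t\,\langle\chi|\alpha_{\theta_j}(Z^\sigma_{j,m})|\chi\rangle\Big|=o(L). \tag{18}
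$$

By Eq. (14), replacing the spin chain by an infinite one costs $o(L)$. So does replacing $\theta_j$ by $\theta(l/L,\tau)$, because $N_{<l}/L$ concentrates at $\mu(l/L,\tau)$ and $\Theta$ is continuous in $a$.

The spin factor is now periodic in $j$. By Lemma 2, its average over a period contributes the right side of Eq. (7), with convergence in $L^1$. Appendix C shows that the other harmonics vanish after integration over $y$.

For generalized Néel order, shifting $j$ only permutes the flavors. The other harmonics are then absent from the sum over $\sigma$, which gives the last statement. ∎

By Eq. (14), $w^\sigma_m(\theta)$ is determined to accuracy $\epsilon$ by $m+O(1+|\theta|+\ln\epsilon^{-1})$ spins. The cost of evaluating Eq. (7) is thus independent of $L$ and $N_p$.

## III. Melting of generalized Néel domain walls

### A. Local spin time

Take $\rho_0=\mathbf 1[y<\nu]$ and $2\tau<\min(\nu,1-\nu)$. In the melted region, Eq. (3) gives the known profile [16]. It is a Fermi sea $|k-\pi/2|<\pi n$, with

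$$
y=\nu+2\tau\cos\pi n,\qquad J=\frac2\pi\sin\pi n .
$$

Here $\mathcal E=2\nu$ and $\int yJ\,dy=2\nu\tau$, so these terms cancel in Eq. (4). What remains is $\int_y^1J\,dy'=4\tau\int_0^n\sin^2(\pi n')\,dn'$. Hence

$$
\theta=\frac{2t}U\Big(n-\frac{\sin2\pi n}{2\pi}\Big),\qquad C_l(x;t)\to(-i)^x\sum_{m=0}^{x-1}w_m(\theta)\,G^0_m(x;n). \tag{19}
$$

The $G^0_m$ are the ground-state values, computed with $\gamma_r=\sin(\pi nr)/(\pi r)$.

In the unmelted region, $\theta=2t/U$, as for ordinary superexchange. Near the front, $\theta\simeq(4\pi^2/3)\,n^3t/U$, so the leading particles keep their Néel order longest.

### B. Range of validity of the impenetrable solution

For $t/U\to0$ we have $w_m=\delta_{m0}$. Equation (19) then reduces, up to a phase, to the ground-state correlation of Ref. [2]. This proves, in $L^1$, the scaling form that Ref. [1] obtained from numerics and a local density approximation.

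The solution with frozen spins fails at every $t/U>0$. For all $N\ge2$, the probability that a particle keeps its flavor is $1-2\theta^2+O(\theta^3)$.

For $N=2$ the failure can also be seen directly in the total correlations. First,

$$
\partial_\theta\langle P_j\rangle=i\langle[P_{j-1},P_j]\rangle-i\langle[P_j,P_{j+1}]\rangle=0,
$$

because a shift only permutes flavors. Thus $w_1=0$.

For spin 1/2, $P_2P_1+P_1P_2=P_1+P_2+P_{13}-1$, where $P_{13}$ exchanges spins 1 and 3. Since $P_{13}\chi=\chi$,

$$
{\rm Re}\,w_2=-\frac{\theta^2}2\sum_{i,i'=0}^3\langle\chi|P_i(1-P_{13})P_{i'}|\chi\rangle+O(\theta^3)=-\theta^2+O(\theta^3).
$$

In the sum, the four diagonal terms equal 1, the two terms with $\{i,i'\}=\{1,2\}$ equal $-1$, and the others vanish.

So $C_l(3;t)$ differs from its $U=\infty$ limit by $iw_2(\theta)G_2^0(3;n)$, where

$$
G_2^0(3;n)=\frac16\int_{|k_i|<\pi n}\frac{d^3k}{(2\pi)^3}\cos(k_1+k_2+k_3)\prod_{i<i'}|e^{ik_i}-e^{ik_{i'}}|^2 .
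$$

This is positive for $0<n<1/6$. For every $t/U>0$, the two limits therefore differ on a finite fraction of the sites.

### C. Decay of the total correlations

Although the spins move, no finite correlation length appears. For $0<n<1$ and any fixed $t/U$, the limit in Eq. (19) is bounded at large $x$ by

$$
e^{-c\,x\ln x},\qquad c>0. \tag{20}
$$

To prove this, let $m\ge1$ and $i=j+\lceil m/2\rceil$, and let $\sigma$ be the initial flavor of spin $i$. The evolved spin state is fixed by $\alpha_{-\theta}(E_i^\sigma)$ and annihilated by $\alpha_{-\theta}(E^\sigma_{i-1})$. Truncate both operators at $d=\lceil m/2\rceil-1$. The cyclic shift $P_{j+m-1}\cdots P_j$ conjugates the first truncation into the second. Equation (14) then gives

$$
|w_m(\theta)|\le2\sum_{d\ge m/2}\frac{(4\theta)^d}{d!}.
$$

This controls the terms with $m\ge nx/2$.

For the other terms, $|G^0_m|$ is at most the probability of finding $m$ particles on $x-1$ sites. In a Fermi sea this number is a sum of independent Bernoulli variables, with mean $n(x-1)$ and variance ${\rm Var}=O(\ln x)$. Bennett's inequality [17] bounds the probability of falling $u$ below the mean by $(e\,{\rm Var}/u)^u$. Taking $u=nx/3$ proves Eq. (20).

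By contrast, incoherent spins give an exponential decay [5].

## IV. Rapidity distribution after release from a trap

Consider a trap ground state whose profile occupies an interval of width $\Delta$, at times before the cloud reaches the walls. The spin state is arbitrary.

### A. Quasimomentum distribution

The normalized quasimomentum distribution has Fourier coefficients $N_p^{-1}\sum_lC_l(x;t)$. Those of the rapidity distribution are $\nu^{-1}\int\gamma_x\,dy$, which do not depend on $\tau$. Whenever $L/U^2\to0$,

$$
\limsup_{L\to\infty}\Big|\frac1{N_p}\sum_lC_l(x;t)-\frac1\nu\int_0^1\gamma_x\,dy\Big|\le(x-1)\sqrt{\Delta/\tau}. \tag{21}
$$

By Eq. (5), $C_l(x;t)$ and $\langle c^\dagger_{l+x}c_l\rangle_t$ differ only through configurations with a particle between the two sites. The Cauchy-Schwarz inequality bounds their difference by

$$
\sum_{l<l'<l+x}\langle(n_l+n_{l+x})\,n_{l'}\rangle_t .
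$$

By Lemma 2 and Wick's theorem, the limit of this sum is at most $2(x-1)n^2$.

At a given $y$, Eq. (3) confines $\sin k$ to an interval of length $\Delta/2\tau$. Hence $n\le\frac12\sqrt{\Delta/\tau}$, and Eq. (21) follows.

Dynamical fermionization, known for impenetrable particles [1,18], thus persists at finite $U$ for every $N$ and for $t\ll U^2$.

### B. Saturation of the spin dynamics

Now let $L/U\to g$. Initially $J=0$, and free flight gives $\int yJ\,dy=\tau\mathcal E$. Therefore $\Theta(a,\tau)=\int_{y_a}^1J\,dy$.

No particle to the left of $y_a$ is faster than one to its right by more than $\Delta/\tau$. It follows that

$$
|\Theta(a,\tau)-\Theta_\infty(a)|\le\nu\Delta/\tau ,
$$

where $\Theta_\infty(a)$ is the integral of $v\rho_0$ over the fastest part of the initial profile with mass $\nu-a$.

The spin time of particle $j$ thus saturates at $1/U$ times the sum of the $N_p-j$ largest velocities. In this quench, the loss of spin order is controlled by $N_p/U$.

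## V. Equilibration in a box

Finally, let the cloud reflect from the walls, and take $\tau\to\infty$ after $L\to\infty$. Expand $\rho_0$ in spatial Fourier modes $e^{i\pi qy}$. Under Eq. (3), mode $q$ acquires the factor $e^{-2\pi iq\tau\sin k}$. For $q\ne0$, its $k$ integral vanishes by the Riemann-Lebesgue lemma.

By Parseval's identity and dominated convergence, each $\gamma_r(\cdot,\tau)$ then converges in $L^2$ to the corresponding Fourier coefficient of

$$
\bar\rho(k)=\frac12\int_0^1\big[\rho_0(y,k)+\rho_0(y,-k)\big]\,dy .
$$

These are the occupations of the spinless-fermion GGE. The $G_m$ are polynomials in the $\gamma_r$, so they converge to their GGE values $\bar G_m$.

For $g=0$ and generalized Néel order, Eq. (7) gives $C_l(x)\to\bar G_0(x)$. This proves, in the stated order of limits, the generalized thermalization seen numerically in Ref. [1].

For $g>0$ the charge still relaxes to the same GGE, but the spin time keeps growing. Since $|\Phi|\le2\nu$,

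$$
|\theta(y,\tau)-g\tau\mathcal E|\le4g\nu .
$$

Up to a bounded shift in time, the spins therefore evolve under $(\mathcal E/U)\sum_jP_j$. The exchange constant is the GGE pressure $\mathcal E=\int v^2\bar\rho\,dk/2\pi$ divided by $U$.

## VI. Summary

We extended the exact treatment of SU($N$) quenches from $U=\infty$ to the scaling limit at fixed $t/U$. Because superexchange equals the contact force, its accumulated effect is the number given by Eq. (4). The one-body correlations follow from Eq. (7), which combines free-fermion determinants with a quench of a uniform spin chain.

The theorem is a limit statement, and we have not derived its rate of convergence. Parts (a) and (b) allow arbitrary profiles and spin states, while part (c) requires sharp Fermi seas. The spin dynamics for $t\gg U$ and the charge dynamics for $t\gtrsim U^2$ are not covered.

## Appendix A: Effective Hamiltonian

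We use the usual Schrieffer-Wolff expansion [19]. The operator $D$ is a sum of onsite terms with integer spectrum. An extensive operator therefore splits as $A=\sum_mA_m$, with $[D,A_m]=mA_m$ and unchanged supports. The choice $S=\sum_{m\ne0}A_m/m$ solves $[S,D]=-(A-A_0)$.

Apply this recursively to construct an anti-Hermitian $S=\sum_{q=1}^4S_q/U^q$ such that $e^SHe^{-S}$ commutes with $D$ through order $U^{-3}$. Taylor's formula bounds the remainder by finitely many nested commutators of extensive operators. The remainder is thus $O(L/U^4)$.

Let $\mathcal T$ be the hopping term of Eq. (1). On $D=0$, the term of order $U^0$ is $H_0$ and the term of order $U^{-1}$ is $V=-\mathcal T_{-1}\mathcal T_1$. The next two orders define $W$.

A doubly occupied site $l$ can be reached from an adjacent pair on $(l-1,l)$ or on $(l,l+1)$. For flavors $(\sigma,\sigma')$, both moves produce $-f^\dagger_{l\sigma}f^\dagger_{l\sigma'}$. The overlap matrix of these states is $1-P_j$. Returning to the same pair of sites gives $2\Pi_j$, and returning to the other pair gives $M_j+M_j^\dagger$. This is Eq. (8).

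For a normalized state $\Psi$ with $D=0$, we have $\|S_1\Psi\|^2=-\langle V\rangle\le8L$. Hence $\|(e^{\pm S}-1)\Psi\|=O(\sqrt L/U+L/U^2)$. Using this at the initial and final times, together with Duhamel's formula for the remainder, proves Eq. (9).

## Appendix B: Approximate conservation laws

To prove Lemma 1, it suffices to find an extensive $B$, linear in the coefficients of $A$, such that

$$
[A,V]=i[H_0,B]+O(1). \tag{B1}
$$

Then

$$
i[H_{\rm eff},A+iB/U]=i[H_0,A]+O(1/U+L/U^2).
$$

Since $B/U=O(L/U)$ and $\partial_sB/U=O(1/U)$, integration gives Eq. (12). Below, $h_j=P_j-1$ for $1\le j<N_p$, and $h_j=0$ otherwise.

**The case $A=R_j$.** For $i\le j-2$ we have $[R_j,K_i]=0$. For $j+2\le i<N_p$, apply $i[H_0,\cdot]$ to

$$
[R_j,R_i]=[v_i,v_{i+1}]=M_i^\dagger-M_i .
$$

Use Eq. (10), together with $[K_j,R_i]=0$ and $[R_j-R_i,K_{N_p}]=0$. The result is $[R_j,K_i]=i[H_0,M_i^\dagger-M_i]$.

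The three remaining values of $i$ contribute $O(1)$. So Eq. (B1) holds with $B=\sum_{i\ge j+2}h_i(M_i^\dagger-M_i)$. Both $B$ and $R_j$ are extensive, because a restriction on the label is a function of the number of particles to the left.

**One-body operators.** The case $r<0$ follows by taking adjoints, so let $r\ge0$. Work first on $\mathbb Z$ with finitely many particles. There is no wall force, so Eq. (10) gives $V=i[H_0,\Omega]$, where

$$
\Omega=\sum_jh_jR_j=\sum_bY(N_{<b})\,\hat J_b,\qquad Y(m)=\sum_{j\le m}h_j .
$$

This generator is bilocal, as in Refs. [12,13].

Put $q_l=c^\dagger_{l+r}c_l$ and $Q=\sum_lq_l$. Since $[Q,H_0]=0$, we have $[Q,V]=i[H_0,[Q,\Omega]]$. Direct computation gives

$$
[q_l,Y(N_{<b})]=\mathbf 1[l<b\le l+r]\;q_l\,h_{N_{<b}},\qquad [Q,\hat J_b]=\kappa_b-\kappa_{b-r},
$$

where $\kappa_b=i(c^\dagger_{b+r+1}c_b-c^\dagger_{b+r}c_{b+1})$. Hence $[Q,\Omega]=\sum_b\beta_b$, with

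$$
\beta_b=\sum_{l=b-r}^{b-1}q_l\,h_{N_{<b}}\hat J_b-\Big(\sum_{j=N_{<b}+1}^{N_{<b+r}}h_j\Big)\kappa_b .
$$

Each $\beta_b$ acts only on the sites $b-r,\dots,b+r+1$:

- In the first sum, $\hat J_b$ requires a particle on the bond $(b,b+1)$, and $q_l$ requires one at $l<b$. Both exchanged spins therefore lie in $[l,b+1]$.
- In the second sum, $\kappa_b$ leaves a particle at $b+r$ or $b+r+1$. All exchanged spins therefore lie in $[b,b+r+1]$.

The local terms $d_l=[q_l,V]-i[H_0,\beta_l]$ sum to zero over $\mathbb Z$. Each vanishes when its interval is empty.

Given an interval $I$, compress the identity $\sum_ld_l=0$ to states with no particles outside the supports of the $d_l$ with $l\in I$. Only boundedly many terms with $l\notin I$ survive. Thus $\sum_{l\in I}d_l=O(1)$, uniformly in $I$.

Summation by parts now gives $\sum_l\varphi_{r,l}d_l=O(1)$ for bounded coefficients of bounded variation. On the open chain, boundedly many terms near the walls add another $O(1)$. This proves Eq. (B1) with $B=\sum_l\varphi_{r,l}\beta_l$, summed over $r$. ∎

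## Appendix C: Spin-resolved correlations

It remains to show that, for a root of unity $\zeta\ne1$ and continuous $\varphi$,

$$
\frac1L\sum_l\varphi(l/L)\,\langle O_{l,m}\,\zeta^{N_{<l}}\rangle_t\to0 . \tag{C1}
$$

Let $\bar O_l$ be the average of $O_{l',m}\zeta^{N_{<l'}}$ over $l\le l'<l+b$. For fixed $b$, we may substitute $\bar O_l$ in Eq. (C1).

We have $|\langle\bar O_l\rangle|^2\le\langle\bar O_l^\dagger\bar O_l\rangle$, and the string to the left of $l$ cancels in this product. By Lemma 2, it suffices to show that the Fermi-sea value of $\bar O^\dagger\bar O$ vanishes as $b\to\infty$.

If $n=0$ or $n=1$, the operator $O_{l,m}$ annihilates the state. Otherwise, expand $\bar O^\dagger\bar O$. A term with two distant sites is a bounded combination of expectations $\langle\mathcal Y\zeta^{N_I}\rangle$. Here $N_I$ counts the particles in a long interval $I$, and $\mathcal Y$ is a normal-ordered monomial of bounded degree $2q$ supported outside $I$.

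By Wick's theorem, this expectation is, up to a sign, the determinant of $1+(\zeta-1)\Gamma_I$ bordered by $q$ rows and columns. The matrix $\Gamma_I$ is the correlation matrix restricted to $I$, and the bordered matrix has norm at most 3.

If $\lambda_i$ are the eigenvalues of $\Gamma_I$, the unbordered block has squared singular values $1-|\zeta-1|^2\lambda_i(1-\lambda_i)$. Interlacing of singular values gives

$$
|\langle\mathcal Y\zeta^{N_I}\rangle|\le C_q\,e^{-|\zeta-1|^2{\rm Var}(N_I)/2},\qquad {\rm Var}(N_I)=\sum_r\min(|r|,|I|)\,|\gamma_r|^2 .
$$

We finally show that the variance diverges. Choose $r\ne0$ with $\gamma_r\ne0$. Since $\rho$ is an indicator function of $k$,

$$
\|\rho(\cdot+h)-\rho\|_2^2=\|\rho(\cdot+h)-\rho\|_1\ge|\gamma_r|\,|e^{irh}-1| .
$$

Integrating against $dh/h^2$ and using Parseval's identity gives $\sum_r|r||\gamma_r|^2=\infty$. The distant terms therefore vanish, which proves Eq. (C1). ∎
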